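\documentclass[a4paper, 11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath, amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm{perf}}_{\infty}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\lax}[1]{\mathbin{\vec{\times}_{#1}}}
\newcommand{\dotring}{A' \odot_{A}^{B'} B}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\RMod}{RMod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\map}{map}
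\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cof}{cofib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{Notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the \textit{K}-theory of pullbacks and mapping cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Land and Tamme which attaches to a pullback square of ring spectra a ring spectrum that corrects the failure of excision for every localizing invariant. Using the mapping cylinder of an exact functor, we write the corrected square of categories of perfect modules as a composite of two squares, each of which is one half of a map of exact sequences. Both the excision property and the identification of the new ring with a relative tensor product then follow from one formal lemma about such maps, applied twice.
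\end{abstract}

\maketitle

\section*{Introduction}

A Milnor square of rings
\begin{equation}\label{diag:rings}\tag{$\square$}
\begin{tikzcd}
A \ar[r] \ar[d] & B \ar[d] \\
A' \ar[r] & B'
\end{tikzcd}
\end{equation}
has a Mayer--Vietoris sequence of $K$-groups in degrees at most $1$ \cite[Theorem XII.8.3]{Bass}, and Swan showed that in general this sequence does not continue to higher degrees \cite{Swan}. Land and Tamme discovered that it does continue once $B'$ is replaced by a suitable ring spectrum, and that such a replacement exists for all pullback squares and works for all localizing invariants at once \cite{LT}. The purpose of this note is to give a simpler proof of their result.

\begin{mainthm}[Land--Tamme]
Let \eqref{diag:rings} be a cartesian square of $\E_1$-ring spectra. There is a commutative diagram of $\E_1$-ring spectra
\begin{equation}\label{diag:main}
\begin{tikzcd}[row sep=1.4em, column sep=1.4em]
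A \ar[r] \ar[d] & B \ar[d] \ar[ddr, bend left=20] & \\
A' \ar[r] \ar[drr, bend right=15] & \dotring \ar[dr] & \\
& & B'
\end{tikzcd}
\end{equation}
which has \eqref{diag:rings} as its outer square, depends functorially on \eqref{diag:rings}, and satisfies the following.
\begin{enumerate}
\item[(i)] Every localizing invariant takes the inner square to a cartesian square.
\item[(ii)] The multiplication map $A' \otimes_A B \to \dotring$ is an equivalence of spectra. It identifies the diagram of spectra underlying \eqref{diag:main} with the canonical one, formed by the maps $A' \to A' \otimes_A B \leftarrow B$ and the multiplication map $A' \otimes_A B \to B'$.
\end{enumerate}
\end{mainthm}

The rings need not be connective, and localizing invariants are not required to preserve filtered colimits.

The original proof \cite[\S 1]{LT} starts from Tamme's embedding of $\Perf(A)$ in a lax pullback of categories \cite{Tamme}, and defines $\dotring$ as an endomorphism ring in the quotient. It then has \emph{three tasks} to carry out.

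\medskip

The \textit{first task} is to construct \eqref{diag:main}. The inner square comes from a natural transformation which only becomes invertible in the quotient, and its compatibility with the maps to $B'$ is checked by pasting $2$-cells. The \textit{second task} is (i), which is obtained from a direct sum decomposition of the value of the invariant on the lax pullback and from the sign by which the loop functor acts. The \textit{third task}, and the longest, is (ii). It uses a description of the ind-completion of the lax pullback, explicit formulas for two right adjoints and for a Bousfield localization, and a separate identification of each of the three new maps \cite[Propositions 1.13--1.15]{LT}.

Later work has widened the scope of the construction. Bachmann, Khan, Ravi, and Sosnilo \cite{BKRS} extend it to squares of stable $\infty$-categories. They also express statements like (ii) as base change properties, a formulation that we borrow. Land and Tamme \cite{LT2} allow $B'$ to be a pointed bimodule, and He \cite[\S 5]{He} treats monads on dualizable categories. For expositions see \cite[\S 4]{BL} and \cite[\S 2]{KK}.

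\medskip

Our proof keeps the lax pullback and produces the same ring, but it needs none of the devices just listed for the three tasks. Here is an outline. The functor $\Perf(A) \to \Perf(B)$ factors through its mapping cylinder $\cC$ as an embedding followed by a Verdier quotient. We put the lax pullback $\cL$ underneath $\cC$ and define $\cQ$ by making square (II) a pushout:
\[
\begin{tikzcd}
\Perf(A) \ar[r, hook] \ar[d] \ar[dr, phantom, "\text{(I)}"] & \cC \ar[r] \ar[d] \ar[dr, phantom, "\text{(II)}"] & \Perf(B) \ar[d] \ar[r, equal] & \Perf(B) \ar[d] \\
\Perf(A') \ar[r, hook] & \cL \ar[r] & \cQ \ar[r] & \Perf(B').
\end{tikzcd}
\]
This diagram commutes by construction. The horizontal functors of (I) are embeddings with the same quotient, and those of (II) are quotient functors with the same kernel. This gives (i). In both cases the right adjoint of $\cC \to \cL$ respects the subcategories in question, so both squares satisfy base change. Base change for their composite is (ii).

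The factorization into (I) and (II) is the one point that we believe to be new. Its ingredients are classical. The cylinder is the stable form of the first stage of Waldhausen's relative $S_\bullet$-construction \cite[\S 1.5]{Waldhausen}. Comparing two exact sequences with a common term is the usual source of Mayer--Vietoris sequences, as in \cite{TT}. For discrete rings, square (II) is a localization of triangular matrix rings, see Section~\ref{sec:example}. Such localizations were used in $K$-theory by Ranicki \cite{Ranicki} and by Chen and Xi \cite{CX}, who already obtain a Mayer--Vietoris sequence involving a noncommutative tensor product under a Tor-vanishing hypothesis.

\section{The main theorem}

\begin{Notation}
Let $\Catp$ denote the $\infty$-category whose objects are the small idempotent complete stable $\infty$-categories and whose morphisms are the exact functors. Mapping spectra are denoted by $\map$. A morphism $u$ of $\Catp$ and its extension to ind-completions get the same name, and $u_*$ is the right adjoint of this extension. Since $u$ preserves compact objects, $u_*$ preserves colimits. To \emph{generate} means to generate under finite limits, finite colimits, and retracts. Modules are right modules.
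\end{Notation}

\begin{dfn}
A sequence $\cK \xrightarrow{i} \cM \xrightarrow{p} \cN$ in $\Catp$ is \emph{exact} if $i$ is fully faithful and $p$ exhibits $\cN$ as the cofibre of $i$. A \emph{localizing invariant} is a functor $E$ from $\Catp$ to a stable $\infty$-category which takes exact sequences to fibre sequences. For an $\E_1$-ring $R$ one sets $E(R) = E(\Perf(R))$.
\end{dfn}

We rely on three standard facts.
\begin{enumerate}
\item[(F1)] $\Catp$ has small limits and colimits, and limits are those of the underlying $\infty$-categories. The cofibre of an embedding $\cK \to \cM$ is the idempotent completion of the Verdier quotient, so it is generated by the image of $\cM$ \cite[\S\S 4, 5]{BGT}. If $p\colon \cM \to \cN$ has a fully faithful left or right adjoint, then it is the localization at the maps with cofibre in $\ker(p)$ \cite[Proposition 5.2.7.12]{HTT}, so $\ker(p) \to \cM \to \cN$ is exact.
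\item[(F2)] For an exact sequence as above, $i$ identifies $\Ind(\cK)$ with the kernel of the functor $p\colon \Ind(\cM) \to \Ind(\cN)$, and $p_*$ is fully faithful \cite[Proposition I.3.5]{NS}.
\item[(F3)] The functor $R \mapsto (\Perf(R), R)$ identifies $\E_1$-rings with the full subcategory of those pairs $(\cM, M)$, where $\cM \in \Catp$ and $M \in \cM$, for which $M$ generates $\cM$. Its inverse takes $(\cM, M)$ to $\End_{\cM}(M)$. This is the Schwede--Shipley theorem in the form \cite[Theorem 7.1.2.1, Proposition 7.1.2.6]{HA}, restricted to compact objects.
\end{enumerate}

The terms in the next definition are taken from \cite{BKRS} and \cite{LT2}.

\begin{dfn}
Consider a commutative square in $\Catp$.
\begin{equation}\label{diag:cats}\tag{$\diamond$}
\begin{tikzcd}
\cA \ar[r, "f"] \ar[d, "u"'] & \cB \ar[d, "v"] \\
\cA' \ar[r, "f'"] & \cB'
\end{tikzcd}
\end{equation}
It is \emph{precartesian} if it induces a cartesian square of mapping spectra for every pair of objects of $\cA$. It is a \emph{motivic pullback} if every localizing invariant takes it to a cartesian square. It \emph{satisfies base change} if the map
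\[
\beta\colon f u_* \lto v_* f', \qquad \text{adjoint to} \qquad v f u_* \simeq f' u u_* \lto f',
\]
is an equivalence of functors $\Ind(\cA') \to \Ind(\cB)$.
\end{dfn}

The last two properties are preserved under horizontal composition of squares. For base change, this is because the map $\beta$ of a composite is obtained by composing the maps $\beta$ of the two factors.

We prove the Main Theorem in the following categorical form; compare \cite{BKRS}.

\begin{thm}\label{thm:cat}
A precartesian square \eqref{diag:cats} is, functorially, the outer rectangle of a commutative diagram
\begin{equation}\label{diag:factorization}
\begin{tikzcd}
\cA \ar[r, "f"] \ar[d, "u"'] & \cB \ar[d] \ar[r, equal] & \cB \ar[d, "v"] \\
\cA' \ar[r] & \cQ \ar[r] & \cB'
\end{tikzcd}
\end{equation}
in $\Catp$ whose left square is a motivic pullback and satisfies base change, and in which $\cQ$ is generated by the images of $\cA'$ and $\cB$.
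\end{thm}

\begin{proof}[Proof of the Main Theorem from Theorem~\ref{thm:cat}]
Let \eqref{diag:cats} be the result of applying $\Perf$ to \eqref{diag:rings}. The square of mapping spectra for the pair $(A, A)$ is \eqref{diag:rings} itself. Since $A$ generates $\Perf(A)$, it follows that \eqref{diag:cats} is precartesian.

The images of the object $A$ turn \eqref{diag:factorization} into a diagram of pairs. The image $Q \in \cQ$ of $A$ is also the image of the generators $A'$ and $B$, so it generates $\cQ$. By (F3), the diagram therefore comes from a diagram of $\E_1$-rings, functorially in \eqref{diag:rings}. This is \eqref{diag:main}, with
\[
C = \dotring = \End_{\cQ}(Q),
\]
and (i) holds.

The right adjoint of extension of scalars is restriction. Hence the map $\beta$ of the inner square, evaluated on an $A'$-module $M$, is the composite $M \otimes_A B \to M \otimes_A C \to M \otimes_{A'} C$. For $M = A'$ this is the multiplication map $A' \otimes_A B \to C$, which is thus an equivalence.

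Finally, for any square of $\E_1$-rings $(R_{ij})_{0 \le i,j \le 1}$, the multiplication maps
\[
R_{i0} \otimes_{R_{00}} R_{0j} \lto R_{ij}
\]
form a map of squares of spectra. It is natural in the square, and for $(i,j) \neq (1,1)$ it is the canonical equivalence. Now \eqref{diag:main} is a map from its inner to its outer square which is the identity on $A$, $A'$, and $B$. Naturality for this map is the rest of (ii).
\end{proof}

The proof of Theorem~\ref{thm:cat} takes two lemmas. The first is the one we apply twice.

\begin{lemma}\label{lemma:ladder}
Consider a commutative diagram in $\Catp$ with exact rows.
\[
\begin{tikzcd}
\cK \ar[r, "i"] \ar[d, "a"] & \cM \ar[r, "p"] \ar[d, "b"] & \cN \ar[d, "c"] \\
\cK' \ar[r, "i'"] & \cM' \ar[r, "p'"] & \cN'
\end{tikzcd}
\]
\begin{enumerate}
\item[(i)] If $c$ is an equivalence, the left square is a motivic pullback. If $a$ is an equivalence, the right square is a motivic pullback.
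\item[(ii)] If $p b_* i'$ vanishes on $\cK'$, both squares satisfy base change.
\end{enumerate}
\end{lemma}

\begin{proof}
A localizing invariant takes the diagram to a map of fibre sequences, which gives (i). For (ii), note that $p b_* i'$ preserves colimits and so vanishes on $\Ind(\cK')$. We use (F2) for both rows.

For the left square, source and target of $\beta\colon i a_* \to b_* i'$ take values in $\ker(p)$, on which $i_*$ is conservative. So it suffices to see that $i_*\beta$ is an equivalence. By the definition of $\beta$, the composite
\[
a_* \xrightarrow{\ \text{unit}\ } i_* i a_* \xrightarrow{\ i_* \beta\ } i_* b_* i' \simeq a_* i'_* i'
\]
is induced by the unit of $i'$. Both units are equivalences.

For the right square, source and target of $\beta\colon p b_* \to c_* p'$ vanish on $\ker(p')$, which contains the fibre of every unit map $X \to p'_* p' X$. So it suffices to see that $\beta p'_*$ is an equivalence. By the definition of $\beta$, the composite
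\[
p p_* c_* \simeq p b_* p'_* \xrightarrow{\ \beta p'_*\ } c_* p' p'_* \xrightarrow{\ \text{counit}\ } c_*
\]
is induced by the counit of $p$. Both counits are equivalences.
\end{proof}

The \emph{lax pullback} of a cospan $\cX \xrightarrow{g} \cZ \xleftarrow{h} \cY$ in $\Catp$ is
\[
\cX \lax{\cZ} \cY = (\cX \times \cY) \times_{\cZ \times \cZ} \Fun(\Delta^1, \cZ).
\]
Its objects are triples $(X, Y, \alpha\colon gX \to hY)$. As mapping spectra in a pullback of categories are pullbacks, we have
\begin{equation}\label{eq:maps}
\map\big((X,Y,\alpha), (X',Y',\alpha')\big) \simeq \map(X,X') \times_{\map(gX,\, hY')} \map(Y,Y').
\end{equation}
We use the exact functors
\[
j(X) = (X,0,0), \qquad \ell(Y) = (0,Y,0), \qquad \pi(X,Y,\alpha) = Y, \qquad d(X,Y,\alpha) = \fib(\alpha).
\]
They are natural in the cospan, as is the equivalence $dj \simeq g$ given by the projection $\fib(gX \to 0) \to gX$. The images of $j$ and $\ell$ generate the lax pullback, since there are cofibre sequences $\ell Y \to (X,Y,\alpha) \to jX$. If $h$ is the identity, we call the lax pullback the \emph{mapping cylinder} of $g$.

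\begin{lemma}\label{lemma:lax}
\begin{enumerate}
\item[(i)] The functor $\ell$ is left adjoint to $\pi$, and $\cX \xrightarrow{j} \cX \lax{\cZ} \cY \xrightarrow{\pi} \cY$ is exact.
\item[(ii)] For a mapping cylinder, $\ker(d) \to \cX \lax{\cY} \cY \xrightarrow{d} \cY$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:maps}, $j$ and $\ell$ are fully faithful and $\map(\ell Y, W) \simeq \map(Y, \pi W)$. The kernel of $\pi$ is the essential image of $j$. If $h = \id$, then \eqref{eq:maps} also gives
\[
\map\big((X,Y,\alpha), \ell \Sigma Y'\big) \simeq \map(\cof(\alpha), \Sigma Y') \simeq \map(\fib(\alpha), Y'),
\]
so $\ell\Sigma$ is right adjoint to $d$. Both claims now follow from (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
Let $\cC = \cA \lax{\cB} \cB$ be the mapping cylinder of $f$, and let $\cL = \cA' \lax{\cB'} \cB$. The square \eqref{diag:cats} gives a map of cospans $(u, v, \id)$ from $\cA \to \cB \leftarrow \cB$ to $\cA' \to \cB' \leftarrow \cB$, and hence a functor
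\[
\phi\colon \cC \lto \cL, \qquad \phi(X,Y,\alpha) = (uX, Y, v\alpha).
\]
By naturality of $j$ and $d$, the square \eqref{diag:cats} is the composite of a square with horizontal functors $j$ and a square with horizontal functors $d$. Factoring the second through the pushout $\cQ = \cL \sqcup_{\cC} \cB$ in $\Catp$, we obtain a commutative diagram
\begin{equation}\label{diag:three}
\begin{tikzcd}
\cA \ar[r, "j"] \ar[d, "u"'] \ar[dr, phantom, "\text{(I)}"] & \cC \ar[r, "d"] \ar[d, "\phi"] \ar[dr, phantom, "\text{(II)}"] & \cB \ar[d, "w"] \ar[r, equal] & \cB \ar[d, "v"] \\
\cA' \ar[r, "j"'] & \cL \ar[r, "q"'] & \cQ \ar[r] & \cB'
\end{tikzcd}
\end{equation}
which is functorial in \eqref{diag:cats} and has \eqref{diag:cats} as its outer rectangle. Omitting the second column gives \eqref{diag:factorization}. We show that each of (I) and (II) is a motivic pullback and satisfies base change. The same then holds for their composite.

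\medskip
\noindent\textit{Square} (I). By Lemma~\ref{lemma:lax}(i), the rows of
\[
\begin{tikzcd}
\cA \ar[r, "j"] \ar[d, "u"'] & \cC \ar[r, "\pi"] \ar[d, "\phi"] & \cB \ar[d, equal] \\
\cA' \ar[r, "j"] & \cL \ar[r, "\pi"] & \cB
\end{tikzcd}
\]
are exact. The adjunction between $\ell$ and $\pi$ passes to ind-completions, and $\phi \ell \simeq \ell$. So for $Y \in \cB$ and $X' \in \cA'$ we have
\[
\map(Y, \pi \phi_* j X') \simeq \map(\phi \ell Y, j X') \simeq \map(Y, \pi j X') \simeq 0.
\]
Thus $\pi \phi_* j$ vanishes on $\cA'$, and Lemma~\ref{lemma:ladder} applies.

\medskip
\noindent\textit{Square} (II). Let $\cK \subseteq \cC$ be the kernel of $d$. Up to equivalence, its objects are the triples $V = (X_0, fX_0, \id)$. For such a $V$ and any $W = (X,Y,\alpha)$ in $\cC$, consider the diagram
\[
\begin{tikzcd}
\map_{\cC}(W,V) \ar[r] \ar[d] & \map(X, X_0) \ar[r, "u"] \ar[d, "f"] & \map(uX, uX_0) \ar[d, "f'"] \\
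\map(Y, fX_0) \ar[r, "\alpha^*"] & \map(fX, fX_0) \ar[r, "v"] & \map(vfX, vfX_0).
\end{tikzcd}
\]
The left square is cartesian by \eqref{eq:maps}. The right square is cartesian because \eqref{diag:cats} is precartesian; this is the only use of that hypothesis. By \eqref{eq:maps} for $\cL$, the outer rectangle being cartesian says that
\[
\phi\colon \map_{\cC}(W,V) \lto \map_{\cL}(\phi W, \phi V)
\]
is an equivalence. Hence $\phi$ is fully faithful on $\cK$, and the unit $V \to \phi_* \phi V$ is an equivalence for all $V \in \cK$.

By Lemma~\ref{lemma:lax}(ii), $\cB$ is the cofibre of $\cK \to \cC$. The pushout $\cQ$ is therefore the cofibre of $\cK \to \cL$, and the rows of
\[
\begin{tikzcd}
\cK \ar[r, hook] \ar[d, equal] & \cC \ar[r, "d"] \ar[d, "\phi"] & \cB \ar[d, "w"] \\
\cK \ar[r, "\phi"] & \cL \ar[r, "q"] & \cQ
\end{tikzcd}
\]
are exact. For $V \in \cK$ we have $d \phi_* \phi V \simeq dV \simeq 0$, so Lemma~\ref{lemma:ladder} applies again.

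\medskip
It remains to note that $\cQ$ is generated by $q(\cL)$, hence by the images of $qj$ and $q\ell$, and that $q\ell \simeq q\phi\ell \simeq wd\ell \simeq w\Omega$ takes values in the image of $\cB$.
\end{proof}

\begin{rem}
Under the equivalence $\cA \simeq \cK$, the functor $\cK \to \cL$ is the embedding used in \cite{LT}, so $\cQ$ is the quotient considered there. The generator chosen there is $q\ell(B) \simeq \Omega Q$. Thus our ring $\dotring$ is equivalent to that of Land and Tamme.
\end{rem}

\section{An example}\label{sec:example}

This section is not needed for the proof. We describe square (II) in terms of matrices and recover the example of \cite[\S 4]{LT}.

Suppose that the four rings in the cartesian square of $\E_1$-rings \eqref{diag:rings} are discrete. The category $\cL$ is generated by $P = \ell\Sigma B$ and $P' = jA'$. By \eqref{eq:maps} we have $\map(P,P') \simeq 0$, and $d$ induces an equivalence $\map(P',P) \simeq B'$. The same holds for $\cC$, with $A$ and $B$ in place of $A'$ and $B'$. So $\phi$ is extension of scalars along
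\[
T = \begin{pmatrix} B & B \\ 0 & A \end{pmatrix} \lto T' = \begin{pmatrix} B & B' \\ 0 & A' \end{pmatrix}.
\]
Square (II) inverts the map $e\colon P' \to P$ given by the matrix unit in the upper right corner. That \eqref{diag:rings} is cartesian means that $e$ induces an equivalence from the second row $A'/A$ of the cofibre $T'/T$ to its first row $B'/B$. In this sense (II) is a noncommutative relative of an analytic isomorphism square \cite[Example 2.9]{LT}, where the elements to be inverted act invertibly on the cofibre.

By \eqref{diag:three}, the functor $q$ takes both $P$ and $P'$ to $Q$, and $e$ to the identity. It therefore induces a map of $(B,A')$-bimodules
\[
\sigma\colon B' \cong \pi_0 \map(P',P) \lto \pi_0(\dotring) \qquad \text{with} \quad \sigma(1) = 1.
\]

\begin{prop}[{\cite[Proposition 4.1]{LT}}]
Let $A = k$ be a commutative ring and $\lambda \in k$. For $A' = k[x]$, $B = k[y]$, and $B' = k[x,y]/(yx - \lambda)$, we have $\dotring \simeq k\langle x,y \rangle/(yx - \lambda)$.
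\end{prop}

\begin{proof}
The elements $1$, $x^m$, $y^n$ with $m, n \geq 1$ form a basis of $B'$, so the square is cartesian. By the Main Theorem, $\dotring$ is discrete and has the products $x^m y^n$ with $m, n \geq 0$ as a $k$-basis. In this ring, $yx = y\sigma(1)x = \sigma(yx) = \sigma(\lambda) = \lambda$. The resulting map from $k\langle x,y \rangle/(yx - \lambda)$ takes the spanning set $\{x^m y^n\}$ to a basis, so it is an isomorphism.
\end{proof}

\begin{thebibliography}{BKRS22}

\bibitem[BKRS22]{BKRS} T.~Bachmann, A.~A.~Khan, C.~Ravi, and V.~Sosnilo, \emph{Categorical Milnor squares and K-theory of algebraic stacks}, Selecta Math. \textbf{28} (2022), arXiv:2011.04355.

\bibitem[Bas68]{Bass} H.~Bass, \emph{Algebraic $K$-theory}, W.~A.~Benjamin, 1968.

\bibitem[BGT13]{BGT} A.~J.~Blumberg, D.~Gepner, and G.~Tabuada, \emph{A universal characterization of higher algebraic $K$-theory}, Geom. Topol. \textbf{17} (2013), 733--838.

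\bibitem[BL21]{BL} R.~Burklund and I.~Levy, \emph{On the $K$-theory of regular coconnective rings}, arXiv:2112.14723.

\bibitem[CX12]{CX} H.~Chen and C.~Xi, \emph{Recollements of derived categories II: Algebraic $K$-theory}, arXiv:1212.1879.

\bibitem[He26]{He} L.~He, \emph{Coanalyticity and descent in algebraic $K$-theory}, arXiv:2610.41566.

\bibitem[KK24]{KK} D.~Kirstein and C.~Kremer, \emph{A twisted Bass--Heller--Swan decomposition for localising invariants}, arXiv:2410.22877.

\bibitem[LT19]{LT} M.~Land and G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. (2) \textbf{190} (2019), 877--930.

\bibitem[LT23]{LT2} M.~Land and G.~Tamme, \emph{On the $K$-theory of pushouts}, arXiv:2304.12812.

\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies, vol. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017, available from the author's homepage.

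\bibitem[NS18]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Ran03]{Ranicki} A.~Ranicki, \emph{Noncommutative localization in topology}, arXiv:math/0303046.

\bibitem[Swa71]{Swan} R.~G.~Swan, \emph{Excision in algebraic $K$-theory}, J. Pure Appl. Algebra \textbf{1} (1971), 221--252.

\bibitem[Tam18]{Tamme} G.~Tamme, \emph{Excision in algebraic $K$-theory revisited}, Compos. Math. \textbf{154} (2018), 1801--1814.

\bibitem[TT90]{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift, Vol.~III, Birkh\"auser, 1990, 247--435.

\bibitem[Wal85]{Waldhausen} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math., vol. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
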